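\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\sX}{\mathsf X}
\newcommand{\sP}{\mathsf P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\title{The Spectrum of the Transmission and Time-Reversal Operators\\
for Wave Beams in a Random Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The singular values of the transmission operator govern focusing,
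communication and time reversal through a random medium. They are usually
described by postulating a random matrix model. We derive their distribution
from the It\^o-Schr\"odinger equation, in a fixed medium and without a
weak-coupling assumption. As the propagation distance grows, the eigenvalue
distribution of the broadband time-reversal operator converges in probability
to a deterministic law, in which the medium enters only through one scale
factor. At a single frequency this law is determined by a closed pair of
nonlinear transport equations. For small apertures we obtain the
Marchenko--Pastur (quarter-circle) law and its broadband generalization, which
involves an explicit frequency memory kernel. For large apertures the power
scattered out of the geometrical beam has eigenvalue density proportional to
$1/(\lambda\sqrt{\log(1/\lambda)})$, so that forward scattering alone
produces open channels.
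\end{abstract}

\section{Introduction}

A transmitter and a receiver separated by a random medium are linked by a
transmission operator $T$. The eigenvalues of $T^*T$ are the fractions of
power carried by the independent channels of the link. They determine its
capacity and what can be gained by shaping the incident wavefront \cite{RG}.
The operator $T^*T$ is also the one that a time-reversal experiment applies to
a source \cite{PF}. For a beam in the turbulent atmosphere these eigenvalues
were introduced by Shapiro in 1974 \cite{Sh}. They have since been studied
with phase screens \cite{BGS} and numerically \cite{Bach}.

The rigorous theory of such beams rests on the It\^o-Schr\"odinger equation
\cite{DP,GS09} and on its moments. Garnier and S\o lna computed the
fourth-order moment in the scintillation (weak-coupling) regime, at one
frequency in \cite{GS16} and at four frequencies in \cite{GS23}, and deduced
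the signal-to-noise ratio of a time-reversed point source. Under weak coupling
the field is now known to be asymptotically Gaussian \cite{GK,BN1}, jointly in
space and frequency \cite{BN2}. These limit theorems concern a fixed number of
values of the field. They do not give the spectrum of $T^*T$, which depends on
all the entries of a matrix of diverging size and on the weak correlations
that energy conservation imposes on them. The available descriptions of the
spectrum use random matrix models \cite{Pop,GoS,Hsu} or saddle-point
approximations \cite{Naz,GG}. To our knowledge no limit law for it has been
derived from the It\^o-Schr\"odinger equation in any multiple-scattering
regime.

We prove such a law here. The medium is fixed and the distance $L$ tends to
infinity. The apertures are comparable to the spreading of the beam, which is
of order $L^{3/2}$ in position and $L^{1/2}$ in transverse wavevector. They
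therefore carry of the order of $L^{2d}$ modes in transverse dimension $d$.
The bandwidth is comparable to the speckle coherence frequency of \cite{GS23}.
Theorem \ref{thm:main} states that the eigenvalue distribution of the broadband
time-reversal operator has a deterministic limit, which is the same for all
media after scaling. Theorem \ref{thm:transport} computes the limit at one
frequency. Two situations then lead to explicit formulas.

-- The first is wavefront shaping with apertures that are small compared to
the spreading. Let $\beta$ be the ratio of the numbers of output and input
modes. By Theorem \ref{thm:MP}, the Cauchy transform $G(z)$ of the normalized
eigenvalue distribution satisfies
\begin{equation}\label{eq:introMP}
z=\frac1G+\beta\sum_j\frac{c_j}{1-c_jG},
\end{equation}
where the $c_j$ are the eigenvalues of an explicit frequency memory kernel. At
one frequency this is the Marchenko--Pastur law. For $\beta=1$ it is the
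quarter-circle law of singular values, observed in optics by Popoff et al.\
\cite{Pop}.

-- The second is transmission with a large aperture. Let $T$ map the
transmitter to the complement of its geometrical image. By Theorem
\ref{thm:edge}, the eigenvalues of $T^*T$ have the density
\begin{equation}\label{eq:introedge}
\frac{\tr T^*T}{\sqrt\pi}\;\frac{1}{\lambda\sqrt{\log(1/\lambda)}},
\qquad 0<\lambda<1,
\end{equation}
whatever the shape of the aperture. This is the forward-scattering counterpart
of Dorokhov's bimodal density $1/(\lambda\sqrt{1-\lambda})$ for diffusive
slabs \cite{Dor}.

The main step of the proof is that a single fourth-order estimate, uniform
over all initial operators, closes the equations for traces of every order.
Several other ingredients have precedents. The fourth-moment equation is
classical \cite{Ish}. The limiting trace equations are a phase-space version
of those found for the quantum symmetric exclusion process by Bernard and Jin
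\cite{BJ}, whose relation to free probability is developed in \cite{HB,Ber}.
Their universality for noisy lattice fermions is argued on physical grounds in
\cite{CRD}. The transport system of Theorem \ref{thm:transport} is a paraxial
analogue of the matrix transport equations of \cite{Naz,GG}. We solve it at an
edge by the inverse scattering method used for lattice gases in
\cite{MMS,BSM}, and the moments of \eqref{eq:introedge} are the coefficients
in the formula of Derrida and Gerschenfeld \cite{DG}. We use none of these
results as an input.

The theorems count eigenvalues to leading order. They bound the largest
eigenvalue from below, but they do not exclude a vanishing fraction of
outliers. The laws \eqref{eq:introMP} and \eqref{eq:introedge} are iterated
limits in which $L\to\infty$ comes first.

Sections \ref{sec:model} and \ref{sec:TR} set up the model and the
experiment. Section \ref{sec:four} contains the fourth-order estimate and
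Section \ref{sec:traces} treats traces of all orders. The limiting spectrum is
obtained in Section \ref{sec:spectrum}. Sections \ref{sec:small} and
\ref{sec:large} deal with small and large apertures.

\section{Paraxial Waves at Long Range}\label{sec:model}

Let $d\ge1$; the physical case is $d=2$. At frequency $\omega$ the envelope of
the beam solves
\begin{equation}\label{eq:IS}
du=\frac{ic_o}{2\omega}\Delta_xu\,dz+\frac{i\omega}{2c_o}\,u\circ dB(z,x),
\qquad \EE[B(z,x)B(z',x')]=\min(z,z')\,C(x-x'),
\end{equation}
where $x\in\RR^d$ and $B$ is a real Brownian field. Throughout the paper the
power spectrum $\hat C(k)=\int C(x)e^{-ik\cdot x}dx$ is fixed, radial and not
zero, and
\begin{equation}\label{eq:hyp}
0\le\hat C(k)\lesssim(1+|k|)^{-d-7}.
\end{equation}
The symbol $\lesssim$ hides constants independent of $L$. Equation
\eqref{eq:IS} is well posed in $L^2(\RR^d)$ and conserves the norm \cite{DP}.
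The adjoint of its propagator solves an equation of the same form with the
medium reversed, so the propagator is unitary.

Fix a central frequency $\omega_0$ and choose the unit of length so that
$\omega_0/c_o=1$. Set
\[
\nu(dk)=\frac{\hat C(k)\,dk}{4(2\pi)^d},\quad
\sigma^2=\frac1d\int|k|^2\nu(dk),\quad
p_L=\sigma L^{1/2},\quad x_L=\sigma L^{3/2},\quad h=\frac1{x_Lp_L}.
\]
We use the scaled variables
\[
t=\frac zL,\qquad \sX=\frac x{x_L},\qquad \sP=-\frac{i\nabla_x}{p_L},
\qquad \omega=\frac{\omega_0}{1-h\Omega},
\]
so that $[\sX_l,\sP_{l'}]=ih\delta_{ll'}$. With
$D=(2\pi)^{-d}\int|k|^2\hat C\,dk$, the frequency unit is
$h\omega_0=4dc_o/(DL^2)$. This is the speckle coherence frequency of
\cite{GS23} up to a numerical factor.

Let $\nu_h$ be $L$ times the image of $\nu$ under $k\mapsto q=k/p_L$. Then
\begin{equation}\label{eq:numom}
\int q\otimes q\,\nu_h(dq)=I,\qquad
\int|q|^m\nu_h(dq)\lesssim L^{1-m/2}\quad(0\le m\le6).
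\end{equation}
Take an orthonormal basis $(g_m)$ of $L^2(\nu_h)$ with
$g_m(-q)=\overline{g_m(q)}$, and define the real functions
$f_m(X)=\int e^{iq\cdot X/h}g_m(q)\nu_h(dq)$. The propagator $U_\Omega(t)$ of
\eqref{eq:IS} satisfies
\begin{equation}\label{eq:scaled}
dU_\Omega=-i\Big(\frac1h-\Omega\Big)\frac{|\sP|^2}2U_\Omega\,dt
+\frac i{1-h\Omega}\sum_mf_m(\sX)U_\Omega\circ dB_m(t),
\end{equation}
with independent standard Brownian motions $B_m$.

We write $r=(X,P)\in\RR^{2d}$ for a point of phase space and $\zeta=(\eta,y)$
for the dual variable. The Weyl quantization of
$a(r)=\int\hat a(\zeta)e^{i\zeta\cdot r}d\zeta$ is
\[
\Op(a)=\int\hat a(\zeta)W(\zeta)\,d\zeta,\qquad
W(\zeta)=e^{i(\eta\cdot\sX+y\cdot\sP)}.
\]
Let $\tau_h=(2\pi h)^d\tr$ and $\|Y\|_2^2=\tau_h(Y^*Y)$. The map $\Op$ is an
isometry from $L^2(\RR^{2d})$ onto the Hilbert--Schmidt operators with this
norm, and $\tau_h(\Op(a)\Op(b))=\int ab\,dr$. If $Y=\Op(b)$ we write $\hat Y$
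for $\hat b$. Products are given by
\begin{equation}\label{eq:twist}
(\Op(a)Y)^{\wedge}(\zeta)=\int\hat a(\zeta-\zeta')\,
e^{ih(y\cdot\eta'-\eta\cdot y')/2}\,\hat Y(\zeta')\,d\zeta'.
\end{equation}
Let $\cA$ be the algebra of functions $a$ such that $\hat a$ is bounded and
compactly supported. For $a\in\cA$ and $b\in L^2$ we have
$\|\Op(a)\|\le\|\hat a\|_{L^1}$ and $\|\Op(a)\Op(b)-\Op(ab)\|_2\to0$.

\section{The Transmission and Time-Reversal Operators}\label{sec:TR}

A uniformly bounded deterministic family of operators $A=(A_h)$ \emph{has
symbol} $a\in L^\infty(\RR^{2d})$ if
\[
\|A\Op(\chi)-\Op(a\chi)\|_2+\|A^*\Op(\chi)-\Op(\bar a\chi)\|_2\to0
\qquad\text{for all }\chi\in L^2.
\]
It is \emph{finite} if in addition $a\in L^2$ and $\|A-\Op(a)\|_2\to0$.
Symbols multiply under products. For bounded measurable $f$ and $g$, the
operator $f(\sX)g(\sP)$ has symbol $f(X)g(P)$, by continuity of translations
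in $L^2_{\rm loc}$. It is finite if $f,g\in L^2$. This covers a hard pupil
with a finite numerical aperture, as well as the mirror of \cite{GS23}, for
which $f$ and $g$ are Gaussian. More generally, every $a\in L^2$ with
$|a|\le1$ is the symbol of a finite family of contractions, namely its
anti-Wick quantization.

The transmitter $A_0$ in the plane $z=0$ and the receiver $A_1$ in the plane
$z=L$ are families of contractions with symbols $a_0$ and $a_1$. We assume
that $A_0$ is finite and we set $\rho_i=|a_i|^2$. Given a probability measure
$\mu$ on $\RR$, define
\begin{equation}\label{eq:H}
T_\Omega=A_1U_\Omega(1)A_0,\qquad
H=\int_{h\Omega<1}T_\Omega^*T_\Omega\,\mu(d\Omega).
\end{equation}
If one wavefront $\varphi$ is used for a source with power spectrum $\mu$,
then $\langle\varphi,H\varphi\rangle$ is the received power. If the receiver is
a time-reversal mirror and $\mu$ is the spectrum of the pulse, then by
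reciprocity $\overline{H\varphi}$ is the field that returns to the source
$\varphi$ at the refocusing time.

\section{The Fourth-order Moment}\label{sec:four}

\subsection{The Comoving Frame}

Set
\[
V_t=e^{it|\sP|^2/(2h)}U_0(t),\quad j^h_t(A)=V_t^*AV_t,\quad
f_{m,t}=f_m(\sX+t\sP),\quad e_q=e^{iq\cdot(\sX+t\sP)/h},
\]
\[
\zeta_t=y-t\eta,\qquad \nabla_t=\nabla_P-t\nabla_X,\qquad
\cL_t=\tfrac12\nabla_t\cdot\nabla_t.
\]
The evolution $\Gamma_{s,t}$ generated by $\cL_t$ is the convolution with a
centered Gaussian density. Its Fourier multiplier is
$\exp(-\frac12\int_s^t|\zeta_u|^2du)$. For a Hilbert--Schmidt operator $A$,
It\^o's formula gives
\begin{equation}\label{eq:heis}
dj_t^h(A)=j_t^h(\cL_t^hA)\,dt-i\sum_mj_t^h([f_{m,t},A])\,dB_m,\qquad
\cL^h_tA=\int(e_qAe_q^*-A)\,\nu_h(dq).
\end{equation}
This is an equation in the Hilbert space of Hilbert--Schmidt operators. In its
quadratic covariations, Parseval's identity turns the sum over the pairs
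$(f_{m,t},f_{m,t})$ into the $\nu_h$-integral over the pairs $(e_q,e_q^*)$.
The Weyl relations give
\begin{equation}\label{eq:weyl}
e_qW(\zeta)e_q^*=e^{-iq\cdot\zeta_t}W(\zeta),\qquad
[e_q,W(\zeta)]=-2i\sin(q\cdot\zeta_t/2)\,W\big(\zeta+(q,tq)/h\big).
\end{equation}
For $a\in\cA$ it follows from \eqref{eq:numom} that, in both $\|\cdot\|$ and
$\|\cdot\|_2$,
\begin{equation}\label{eq:taylor}
[e_q,\Op a]=-\big(\Op(q\cdot\nabla_ta)+O(|q|^2)\big)e_q,\qquad
\cL_t^h\Op a=\Op(\cL_ta)+O(L^{-1/2}).
\end{equation}
In particular
\begin{equation}\label{eq:incr}
\EE\|j_t^h(\Op a)-j_s^h(\Op a)\|_2^2\lesssim|t-s|.
\end{equation}

\subsection{A Jump Process}

Let $w$ be a Hilbert--Schmidt operator that depends only on the medium up to
time $u$, and let $Y_t=V_twV_t^*$ for $t\ge u$. Then
$dY_t=\cL_t^hY_t\,dt+i\sum_m[f_{m,t},Y_t]\,dB_m$. The conditional expectation
$M_t(\zeta)$ of $|\hat Y_t(\zeta)|^2$, given the medium up to time $u$, is a
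fourth-order moment of the propagator. By It\^o's formula and \eqref{eq:weyl}
it solves, in $L^1(\RR^{2d})$,
\begin{equation}\label{eq:M4}
\partial_tM_t(\zeta)=\int4\sin^2(q\cdot\zeta_t/2)
\big[M_t\big(\zeta-(q,tq)/h\big)-M_t(\zeta)\big]\nu_h(dq).
\end{equation}
The shift by $(q,tq)/h$ does not change $\zeta_t$, so \eqref{eq:M4} is the
forward equation of a jump process with bounded rates. In the variables
$z=L(t-u)$, $\mathsf y=\zeta_t/p_L$, $\mathsf v=-\eta/x_L$, this process does
not depend on $L$:
\begin{equation}\label{eq:jump}
\frac{d\mathsf y}{dz}=\mathsf v,\qquad
\mathsf v\to\mathsf v+k\quad\text{at rate }4\sin^2(k\cdot\mathsf y/2)\,\nu(dk).
\end{equation}
Since $\nu$ has a density and a finite second moment, the total rate is
comparable to $\min(|\mathsf y|^2,1)$. The norm of an affine function on an
interval is at least half of its maximum on a quarter of that interval. Hence
there is $c>0$ such that, for the process started at $(\mathsf y,\mathsf v)$,
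\begin{equation}\label{eq:survive}
\PP(\text{no jump before }z)\le
\exp\Big(-cz\min\big(1,\max_{0\le z'\le z}|\mathsf y+z'\mathsf v|^2\big)\Big).
\end{equation}

\begin{lemma}\label{lem:jump}
For $Z,R\ge1$, and uniformly in the starting point,
\[
\frac1Z\int_0^Z\PP\big(|\mathsf y_z|\le R,\ \text{at least one jump before }z
\big)\,dz\lesssim R^3Z^{-1/21}.
\]
\end{lemma}

\begin{proof}
The jumps are symmetric, so $\mathsf v_z$ is a martingale, and
$\EE|\mathsf v_z-\mathsf v_0|^2\lesssim z$. Apply Dynkin's formula to the
Morawetz-type function $\mathsf v\cdot\mathsf y\,(1+|\mathsf y|^2)^{-1/2}$. It
is linear in $\mathsf v$, so the jumps do not contribute, and we get
\begin{equation}\label{eq:mor}
\EE\int_0^Z\frac{|\mathsf v_z|^2}{(1+|\mathsf y_z|^2)^{3/2}}\,dz
\lesssim|\mathsf v_0|+Z^{1/2}.
\end{equation}
Suppose first that $|\mathsf v_0|>Z^{2/3}$. Then
$\PP(|\mathsf v_z|<|\mathsf v_0|/2)\lesssim Z^{-1/3}$ for $z\le Z$. By
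\eqref{eq:mor}, the mean time spent in
$\{|\mathsf y|\le R,\ |\mathsf v|\ge|\mathsf v_0|/2\}$ is $O(R^3)$. This proves
the bound in this case.

Suppose now that $|\mathsf v_0|\le Z^{2/3}$, and let $\eps\le1$. By
\eqref{eq:mor}, the mean time spent in $\{|\mathsf y|\le R,\ |\mathsf v|>\eps\}$
is $O(R^3\eps^{-2}Z^{2/3})$. Next,
$\sin^2(k\cdot\mathsf y/2)\le(1+|k|^2)\min(|\mathsf y|^2,1)$. By
\eqref{eq:hyp}, the velocity just after a jump therefore has a bounded
conditional density, uniformly in the state before the jump. By
\eqref{eq:survive}, the mean waiting time until the next jump is
$O(1+|\mathsf v|^{-2/3})$. The mean number of jumps before $Z$ is $O(Z)$. By
the strong Markov property, the mean time spent in $\{|\mathsf v|\le\eps\}$
after the first jump is thus
\[
\lesssim Z\int_{|\mathsf v|\le\eps}|\mathsf v|^{-2/3}d\mathsf v
\lesssim Z\eps^{1/3}.
\]
The choice $\eps=Z^{-1/7}$ completes the proof.
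\end{proof}

\subsection{Absence of Intermediate Scales}

The next proposition says that averaging a symbol over the wavevector change
of one scattering event removes all its non-macroscopic components. Nothing is
assumed about the structure of the operator, which is why the estimate applies
to products of any length.

\begin{proposition}\label{prop:local}
Let $w_h(t)$, $t\in[s_0,s_1]\subset[0,1]$, be adapted processes with
$\|w_h(t)\|_2\lesssim1$ and $\EE\|w_h(t)-w_h(s)\|_2^2\lesssim|t-s|$. Let $K$ be
a bounded function on $\RR^d$ that vanishes at infinity, and set
\[
\mathcal N_t^R(Y)=\int_{|\zeta|>R}|K(\zeta_t/p_L)|^2\,|\hat Y(\zeta)|^2d\zeta.
\]
Then
\[
\lim_{R\to\infty}\limsup_{L\to\infty}
\int_{s_0}^{s_1}\EE\,\mathcal N_t^R\big(V_tw_h(t)V_t^*\big)\,dt=0.
\]
\end{proposition}

\begin{proof}
Fix $\theta>0$. Replace $w_h(t)$ by $w_h(u)$ and average over
$u\in[t-\theta,t]$. This bounds the integral by
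\[
O(\theta)+2\int_{s_0}^{s_1}du\;\frac1\theta\int_u^{\min(u+\theta,s_1)}
\EE\,\mathcal N^R_t\big(V_tw_h(u)V_t^*\big)\,dt.
\]
For fixed $u$ we use \eqref{eq:M4}, whose initial datum has mass $O(1)$, and
we separate the paths that have jumped from those that have not. By Lemma
\ref{lem:jump}, for any $R'\ge1$ the former contribute at most a constant
times
\[
\sup_{|\mathsf y|>R'}|K(\mathsf y)|^2+R'^3(L\theta)^{-1/21}.
\]
Along the latter $\zeta$ is constant, and
$\max_{u\le t\le u+s}|\zeta_t|\gtrsim s|\zeta|$. By \eqref{eq:survive} they
contribute at most a constant times
\[
\frac1\theta\int_0^\theta\exp\big(-c's\min(L,s^2R^2)\big)\,ds,\qquad c'>0.
\]
Let $L\to\infty$, then $R,R'\to\infty$, and finally $\theta\to0$.
\end{proof}

\section{Traces of Arbitrary Order}\label{sec:traces}

\subsection{Closure of the Trace Equations}

A \emph{word} $w$ is a finite sequence of letters $(t_i,a_i)\in[0,1]\times\cA$.
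It defines the ordered product $w^h=\prod_ij^h_{t_i}(\Op a_i)$. We write
$w_{<i}$, $w_{(i,j)}$ and $w_{>j}$ for the subwords strictly before, between
and after the indicated letters. In a \emph{moving word} $w(t)$ on
$[s_0,s_1]$, each letter is either \emph{frozen}, of the form $(t_i,a_i)$ with
$t_i\le s_0$, or \emph{active}, of the form $(t,b_i(t))$. Here $\hat b_i(t)$
has fixed compact support and is $C^1$ in $t$ with values in $L^\infty$.

\begin{proposition}\label{prop:traces}
For every word with at least two letters, $\tau_h(w^h)$ converges in
probability to a number $\tau(w)$. This number does not depend on $C$, and it
is unchanged if all the $a_i$ are translated by the same vector. For a
nonempty word define $E_tw\in L^2$ by $\int c\,E_tw\,dr=\tau(w\,(t,c))$ for
$c\in\cA$, and set $E_t\emptyset=1$. Every moving word with at least two
letters satisfies, in integrated form,
\begin{equation}\label{eq:loop}
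\frac{d\tau(w)}{dt}=\sum_i\tau\big(w_{<i}\,(t,\dot b_i+\cL_tb_i)\,w_{>i}\big)
+\sum_{i<j}\int\nabla_tb_i\cdot\nabla_tb_j\;E_t(w_{(i,j)})\,
E_t(w_{>j}w_{<i})\,dr,
\end{equation}
where the sums run over the active letters.
\end{proposition}

\begin{proof}
We use induction on the number $n$ of letters. By the induction hypothesis,
if $w'$ has between $1$ and $n-2$ letters, then the symbol of $V_tw'^hV_t^*$
converges to $E_tw'$ weakly in $L^2$, in probability. Its norm is bounded by a
deterministic constant. Apply It\^o's formula to $\tau_h(w^h(t))$ for a moving
word with $n$ letters. There are three kinds of terms.

\emph{Martingale terms.} The letter $i$ contributes a martingale whose
quadratic variation has rate
\[
\int|\tau_h([e_q,\Op b_i]Y)|^2\nu_h(dq),\qquad Y=V_t(w_{>i}w_{<i})^hV_t^*.
\]
Let $\hat b_i$ be supported in $|\zeta|\le R_0$. By \eqref{eq:weyl} and the
Cauchy--Schwarz inequality, the rate is
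\[
\lesssim\int|\hat Y(-\zeta)|^2\int_{|\eta-q/h|\le R_0}|q|^2\nu_h(dq)\,d\zeta
\lesssim x_L^{-d}.
\]
Indeed, the inner integral equals $\sigma^{-2}\int|k|^2\nu(dk)$ taken over a
ball of radius $R_0/x_L$. So the martingales vanish in the limit.

\emph{Covariation terms.} For active letters $i<j$ set
$Y=V_tw_{(i,j)}^hV_t^*$ and $Y'=V_t(w_{>j}w_{<i})^hV_t^*$. The corresponding
term is
\[
-\int\tau_h\big([e_q,\Op b_i]\,Y\,[e_q^*,\Op b_j]\,Y'\big)\nu_h(dq).
\]
Use $[e_q^*,A]=-e_q^*[e_q,A]e_q^*$, \eqref{eq:taylor} and \eqref{eq:numom}. Up
to $O(L^{-1/2})$ the term equals
\begin{equation}\label{eq:cross}
\sum_{l,l'=1}^d\tau_h\big(\Op(\nabla_{t,l}b_i)\,\mathcal K_{ll'}(Y)\,
\Op(\nabla_{t,l'}b_j)\,Y'\big),\qquad
\mathcal K_{ll'}(Y)=\int q_lq_{l'}\,e_qYe_q^*\,\nu_h(dq).
\end{equation}
If $w_{(i,j)}$ is empty, then $\mathcal K_{ll'}(Y)=\delta_{ll'}I$. Otherwise
$\mathcal K_{ll'}$ multiplies $\hat Y(\zeta)$ by $K_{ll'}(\zeta_t/p_L)$, where
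\[
K_{ll'}(\mathsf y)=\sigma^{-2}\int k_lk_{l'}e^{-ik\cdot\mathsf y}\nu(dk).
\]
This function is continuous, equals $\delta_{ll'}$ at the origin, and vanishes
at infinity. By \eqref{eq:incr} and Proposition \ref{prop:local}, the part
$|\zeta|>R$ of $\hat Y$ makes a contribution to the time integral of
\eqref{eq:cross} that vanishes in $L^1(\PP)$ as $L\to\infty$ and then
$R\to\infty$.

Consider the remaining part. By \eqref{eq:twist}, the Fourier transform of the
product of the first two factors in \eqref{eq:cross} is obtained from $\hat Y$
by the integral kernel
\[
(\nabla_{t,l}b_i)^\wedge(\zeta-\zeta')\,e^{ih(y\cdot\eta'-\eta\cdot y')/2}\,
K_{ll'}(\zeta'_t/p_L)\,\mathbf 1_{|\zeta'|\le R}.
\]
This kernel converges in $L^2(d\zeta\,d\zeta')$, so the operators it defines
converge in norm to a compact operator. The weak convergence of the symbol of
$Y$ therefore yields strong convergence of the symbol of this product. The
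limit, in probability, is $\delta_{ll'}\nabla_{t,l}b_i$ times the frequency
truncation of $E_tw_{(i,j)}$. We can now multiply by $\Op(\nabla_{t,l'}b_j)$
and pair the result with $Y'$, which converges weakly. If $Y'=I$, we pair
directly with $\Op(\nabla_{t,l'}b_j)$. By bounded convergence in $t$, and on
letting $R\to\infty$, we obtain the $(i,j)$ term of \eqref{eq:loop}.

\emph{Drift terms.} By \eqref{eq:taylor}, these form the first sum of
\eqref{eq:loop}, with $\tau_h$ in place of $\tau$, up to $O(L^{-1/2})$.

Now let $w$ be any word with $n$ letters. Let $w(t)$ be the word with letters
\begin{equation}\label{eq:path}
(t,b_i(t)),\quad b_i(t)=\Gamma_{t,t_i}a_i,\quad\text{if }t<t_i,
\qquad\qquad (t_i,a_i)\quad\text{if }t\ge t_i.
\end{equation}
Between consecutive times $t_i$ this is a moving word with
$\dot b_i+\cL_tb_i=0$. Hence $\tau_h(w^h)$ converges in probability to
\begin{equation}\label{eq:rec}
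\int\prod_i\Gamma_{0,t_i}a_i\,dr+\sum_{i<j}\int_0^{\min(t_i,t_j)}\!\!\int
\nabla_tb_i\cdot\nabla_tb_j\;E_t\big(w_{(i,j)}(t)\big)\,
E_t\big(w_{>j}(t)w_{<i}(t)\big)\,dr\,dt.
\end{equation}
This recursion does not involve $C$ and commutes with translations. The drift
terms of a general moving word are traces of words with $n$ letters, so they
converge too, and \eqref{eq:loop} follows.
\end{proof}

\subsection{The Limit Algebra}

We now realize $\tau$ as a trace. On linear combinations of nonempty words,
the form $\tau(w^*w')$ is positive and tracial, and multiplication by a letter
is bounded, because these properties hold uniformly in $h$. Modulo null
vectors, $(t,a)$ is linear in $a$ and $(t,a)(t,a')=(t,aa')$, so products are
dense. The quotient by the null vectors is thus a Hilbert algebra. Its left
multiplications generate a von Neumann algebra $\cM$ with a faithful normal
semifinite trace that extends $\tau$ \cite[Part I, Chs.~5--6]{Dix}. We write
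$\|x\|_2^2=\tau(x^*x)$, and we call $x$ integrable if $\tau(|x|)<\infty$.

Let $j_t(a)\in\cM$ be the letter $(t,a)$. Equation \eqref{eq:loop} with one
active letter gives
\begin{equation}\label{eq:two}
\tau(j_s(a)j_t(b))=\int a\,\Gamma_{s,t}b\,dr,\qquad s\le t.
\end{equation}
So $j_t$ is a $*$-homomorphism that preserves $L^2$ norms, and it extends to a
normal trace-preserving embedding of $L^\infty(\RR^{2d})$. By \eqref{eq:two},
$j_t(\chi)j_s(a)\to j_s(a)$ in $\|\cdot\|_2$ when $\chi\to1$ boundedly, for all
$s,t$. Hence $j_t(1)=1$. The map $E_t$ extends to a normal map
$\cM\to L^\infty$ such that $j_tE_t$ is the trace-preserving conditional
expectation onto $j_t(L^\infty)$ \cite[Prop.~V.2.36]{Tak}. If letters converge
boundedly almost everywhere, then their products converge $*$-strongly. The
map $E_t$ respects such limits. For an interval $I$, let $\cM_I$ be the von
Neumann algebra generated by the $j_t(L^\infty)$, $t\in I$.

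In this notation the $(i,j)$ term of \eqref{eq:loop} is
\begin{equation}\label{eq:pair}
\tau\Big(w_{<i}\;j_t\big(\nabla_tb_i\cdot\nabla_tb_j\,E_tw_{(i,j)}\big)\;
w_{>j}\Big).
\end{equation}
Written in this way, \eqref{eq:loop} holds for frozen factors in
$\cM_{[0,s_0]}$ and active letters in $C_b^\infty([s_0,s_1]\times\RR^{2d})$,
provided that one frozen factor is integrable or one active letter is a
Schwartz function. To see this, first pass to Schwartz active letters by a
smooth frequency truncation. Then approximate the frozen factors boundedly and
$*$-strongly by combinations of words, using Kaplansky's theorem. Finally
remove a cutoff $\chi(\eps r)$ from the active letters. Dominated convergence
applies at each step. A special case is the Markov property
\begin{equation}\label{eq:markov}
\tau(x\,j_t(c))=\tau(x\,j_s(\Gamma_{s,t}c)),\qquad
x\in\cM_{[0,s]}\text{ integrable},\quad s\le t,\quad c\in L^\infty.
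\end{equation}

\begin{lemma}\label{lem:symbols}
Let $A^{(1)},\dots,A^{(n)}$, $n\ge2$, have symbols $a_1,\dots,a_n$, and let the
first and the last be finite. Then
$\tau_h(\prod_ij^h_{t_i}(A^{(i)}))\to\tau(\prod_ij_{t_i}(a_i))$ in probability.
\end{lemma}

\begin{proof}
Say that $Y_h$ represents $x$ if for every $\eps>0$ there is a word $w$ with
$\|x-w\|_2<\eps$ and $\PP(\|Y_h-w^h\|_2>\eps)\to0$. If $Y_h$ and $Y_h'$
represent $x$ and $x'$, then $\tau_h(Y_hY_h')\to\tau(xx')$. If $A$ is finite,
then $j_t^h(A)$ represents $j_t(a)$. It therefore suffices to show that
$j_t^h(A)w^h$ represents $j_t(a)w$ whenever $A$ has symbol $a$. Choose
$\chi\in\cA$ such that $\|w-j_t(\chi)w\|_2$ is small. By Proposition
\ref{prop:traces}, $\|w^h-j^h_t(\Op\chi)w^h\|_2$ converges to this small
number. Then replace $A\Op(\chi)$ by $\Op(a')$, where $a'\in\cA$ is close to
$a\chi$ in $L^2$. The error is small because $\|w^h\|$ is bounded.
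\end{proof}

\subsection{Freeness of Successive Slabs}

\begin{proposition}\label{prop:free}
The algebras $\cM_{[0,s]}$ and $\cM_{[s,1]}$ are free over $j_s(L^\infty)$.
That is, $E_s(x_1\cdots x_m)=0$ whenever the $x_k$ belong alternately to the
two algebras and satisfy $E_sx_k=0$.
\end{proposition}

\begin{proof}
Write $v^\circ=v-j_sE_sv$. Let $u_k\in\cM_{[0,s]}$ satisfy $E_su_k=0$, and let
the $v_k$ be possibly empty products of letters $j_{t_i}(a_i)$ with $t_i\ge s$
and $a_i\in L^\infty$. We prove that
\begin{equation}\label{eq:freeclaim}
E_s(u_1v_1^\circ\cdots u_{m-1}v_{m-1}^\circ u_mv_m)=0,\qquad m\ge1.
\end{equation}
The last factor is not required to be centered. The proposition then follows
by density and by cyclicity of the trace.

We use induction on the total number of letters in the $v_k$. The claim is
trivial when there are none. It suffices to show that the trace of the product
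vanishes when $u_1$ is integrable and the $a_i$ are Schwartz functions. Deform
the letters as in \eqref{eq:path}, for $s\le t\le1$, and let
$F(t)=\tau(u_1v_1(t)^\circ\cdots u_mv_m(t))$. Each $v_k(s)$ lies in
$j_s(L^\infty)$, so $F(s)=0$.

By \eqref{eq:loop}, each $E_sv_k(t)$ is Lipschitz in $L^\infty$. Its weak
derivative is the sum, over the pairs of active letters of $v_k$, of $E_s$
applied to the contracted product that appears in \eqref{eq:pair}. By the
product rule and \eqref{eq:loop}, $F'$ is therefore a sum over pairs of active
letters $i<j$.

If $i$ and $j$ lie in the same $v_k$, the term has the form of $F$, with $v_k$
replaced by a shorter product. It vanishes by induction. If $i$ lies in $v_k$
and $j$ lies in $v_l$ with $k<l$, the term contains the factor
\[
E_t\big(v_{k,>i}\,u_{k+1}v_{k+1}^\circ\cdots v_{l-1}^\circ u_l\,v_{l,<j}\big).
\]
Its integral against $c\in L^1\cap L^\infty$ is
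$\tau(u_{k+1}v_{k+1}^\circ\cdots u_lv')$, where $v'=v_{l,<j}\,j_t(c)\,v_{k,>i}$.
Two letters have been removed and one has been added, so this also vanishes by
induction. Hence $F(1)=0$.
\end{proof}

\section{The Limiting Spectrum}\label{sec:spectrum}

\subsection{Frequency Shifts}

Let $\kappa_R(P)=\min(|P|^2/2,R)$. Define a unitary
$S^R_\Omega(t,s)\in\cM_{[s,t]}$ by the Dyson series of
\begin{equation}\label{eq:dyson}
\partial_tS^R_\Omega(t,s)=i\Omega\,j_t(\kappa_R)\,S_\Omega^R(t,s),\qquad
S^R_\Omega(s,s)=1.
\end{equation}
Let $Z_t=(X_t,P_t)$ be the diffusion with generator $\cL_t$. Its component
$P_t$ is a standard Brownian motion, and $dX_t=-t\,dP_t$. If $a$ and $c$ are
bounded and one of them is integrable, then
\begin{equation}\label{eq:FK}
\tau\big(j_s(a)\,S^R_\Omega(t,s)^*j_t(c)\,S^{R'}_{\Omega'}(t,s)\big)
=\int a(r)\,\EE_{s,r}\Big[c(Z_t)\,
e^{i\int_s^t(\Omega'\kappa_{R'}-\Omega\kappa_R)(P_u)du}\Big]dr.
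\end{equation}
Indeed, in each term of the expanded left side the times first increase and
then decrease. By \eqref{eq:markov} the latest letter can be moved back and
merged with a neighbor. Repeating this step gives the corresponding term of
the right side.

By \eqref{eq:FK}, both $S^R_\Omega(t,s)j_s(a)$ and $j_t(a)S^R_\Omega(t,s)$ are
Cauchy in $\|\cdot\|_2$ as $R\to\infty$, for $a\in L^2\cap L^\infty$. Hence
$S^R_\Omega(t,s)$ converges $*$-strongly to a unitary
$S_\Omega(t,s)\in\cM_{[s,t]}$. These unitaries compose as propagators, and they
satisfy \eqref{eq:FK} with $|P|^2/2$ in place of $\kappa_R$ and $\kappa_{R'}$.

\subsection{Self-averaging and Universality}

Let $\Phi(X,P)=(X+P,P)$ be the free ray map, and set
\[
Q_0=j_0(\rho_0),\qquad Q_1=j_1(\rho_1\circ\Phi),\qquad
\cH=\int j_0(\bar a_0)\,S_\Omega(1,0)^*\,Q_1\,S_\Omega(1,0)\,j_0(a_0)\,
\mu(d\Omega).
\]
The operator $\cH$ is a positive integrable contraction. Let $\fm$ be its
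spectral measure on $(0,1]$ with respect to $\tau$. This measure is
deterministic and depends only on $\rho_0$, $\rho_1$ and $\mu$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}, and let $H$ be the operator \eqref{eq:H}. If
$f(\lambda)=\lambda f_1(\lambda)$ with $f_1$ continuous on $[0,1]$, then
\[
(2\pi h)^d\tr f(H)\longrightarrow\int f\,d\fm
\qquad\text{in probability as }L\to\infty.
\]
\end{theorem}

\begin{proof}
By the Weierstrass theorem it suffices to take $f(\lambda)=\lambda^n$, $n\ge1$.
By bounded convergence it then suffices to find the limit of
$\tau_h(\prod_{k=1}^nT_{\Omega_k}^*T_{\Omega_k})$ at fixed frequencies. This
product has at least two factors $U_\Omega(1)A_0$ or their adjoints. Each may
therefore be replaced by a bounded operator that is close to it in
$\EE\|\cdot\|_2$.

Let $U'_\Omega$ solve \eqref{eq:scaled} without the factor $(1-h\Omega)^{-1}$
in the noise. With $\eps=h\Omega/(1-h\Omega)$, It\^o's formula gives
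\[
\EE[U'_\Omega(1)^*U_\Omega(1)]=\exp\big(-\eps^2L\nu(\RR^d)/2\big)\,I.
\]
Since $\eps^2L\to0$, we have $\EE\|(U_\Omega(1)-U_\Omega'(1))A_0\|_2^2\to0$.

Define $U^R_\Omega$ by further replacing $\Omega|\sP|^2/2$ with
$\Omega\kappa_R(\sP)$. Since $A_0$ is finite, it is close in $\|\cdot\|_2$ to
$A=\mathbf 1_{|\sP|\le R_0}A_0$ for large $R_0$ and $L$. For bounded $g$, and
hence for $g\ge0$, It\^o's formula gives
$\EE[U'_\Omega(t)^*g(\sP)U'_\Omega(t)]=\EE[g(\sP+J_t)]$. Here $J_t$ is the
compound Poisson process with L\'evy measure $\nu_h$, and
$\EE|J_t|^6\lesssim1$ by \eqref{eq:numom}. Since
$(|P|^2/2-\kappa_R)^2\le|P|^6/R$, Duhamel's formula yields
\[
\EE\|(U'_\Omega(1)-U^R_\Omega(1))A\|_2\le|\Omega|\int_0^1
\EE\big\|(|\sP|^2/2-\kappa_R(\sP))U'_\Omega(t)A\big\|_2\,dt\lesssim R^{-1/2},
\]
with a constant that depends on $R_0$ and $\Omega$.

Finally, $U_0(t)^*U^R_\Omega(t)$ solves \eqref{eq:dyson} with
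$j_t^h(\kappa_R(\sP))$ in place of $j_t(\kappa_R)$. Its Dyson series converges
in norm, uniformly in $h$. Also $U_0(1)^*A_1^*A_1U_0(1)=j_1^h(\tilde A)$, where
$\tilde A=e^{i|\sP|^2/(2h)}A_1^*A_1e^{-i|\sP|^2/(2h)}$ has symbol
$\rho_1\circ\Phi$. Apply Lemma \ref{lem:symbols} term by term and let
$R\to\infty$. This gives $\tau_h(H^n)\to\tau(\cH^n)$.
\end{proof}

The choice $f(\lambda)=\log(1+\gamma\lambda)$ and $\mu=\delta_0$ shows, for
example, that the information rate of the link under uniform power allocation
is asymptotically deterministic.

\subsection{A Closed Transport System}

At one frequency the recursion \eqref{eq:rec} can be summed. For
$\rho_0,\rho_1\in C_b^\infty$ consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
\partial_tn+P\cdot\nabla_Xn&=\tfrac12\Delta_Pn+\nabla_P\cdot(n^2\nabla_Pb),
&\qquad n(0)&=\frac{\rho_0}{1+\rho_0b(0)},\\
\partial_tb+P\cdot\nabla_Xb&=-\tfrac12\Delta_Pb+n\,\nabla_Pb\cdot\nabla_Pb,
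&\qquad b(1)&=\gamma\rho_1.
\end{aligned}
\end{equation}
It has a unique solution in formal power series $n=\sum_{m\ge0}\gamma^mn_m$ and
$b=\sum_{m\ge1}\gamma^mb_m$ with coefficients in $C_b^\infty$. Indeed,
$n_0,b_1,n_1,b_2,\dots$ are found successively from linear Kolmogorov
equations. The first term $n_0$ is the usual mean Wigner distribution.

\begin{theorem}\label{thm:transport}
If $\mu=\delta_0$ and $\rho_0,\rho_1\in C_b^\infty$, then
\[
\int\lambda^{m+1}\,\fm(d\lambda)=(-1)^m\int\rho_1\,n_m(1)\,dr,\qquad m\ge0.
\]
\end{theorem}

\begin{proof}
Pass to the comoving frame by evaluating $n$ and $b$ at $(X+tP,P)$. The
equations become
\begin{equation}\label{eq:system2}
\partial_tn=\cL_tn+\nabla_t\cdot(n^2\nabla_tb),\qquad
\partial_tb=-\cL_tb+n\,|\nabla_tb|^2.
\end{equation}
We show, without using the integrability of $\rho_0$, that
\begin{equation}\label{eq:ends}
n(1)=E_1\big[(1+\gamma Q_0Q_1)^{-1}Q_0\big],\qquad
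\tilde n:=\frac{b(0)}{1+\rho_0b(0)}=E_0\big[\gamma Q_1(1+\gamma Q_0Q_1)^{-1}\big].
\end{equation}
The first identity proves the theorem, because $\tau(\cH^m)=\tau((Q_0Q_1)^m)$.

Set $\mathbf b=j_t(b(t))$, $\mathbf g=(1+Q_0\mathbf b)^{-1}Q_0$ and
$N(t)=E_t\mathbf g$. For a Schwartz function $c$, apply \eqref{eq:loop} to each
term of the Neumann series of $j_t(c)\mathbf g$. The pairs that contain $c$
give the second term below, and the other pairs give the $N$ in the last term:
\[
\frac d{dt}\int cN\,dr=\int(\cL_tc)N\,dr-\int N^2\,\nabla_tc\cdot\nabla_tb\,dr
-\tau\big(j_t(c)\,\mathbf g\,j_t(\varrho)\,\mathbf g\big),
\]
\[
\varrho=\dot b+\cL_tb-N|\nabla_tb|^2=(n-N)|\nabla_tb|^2.
\]
We have $N(0)=n(0)$ and $\nabla_tb=O(\gamma)$. If $N$ and $n$ agree below some
order, their coefficients at that order are therefore bounded solutions of the
same linear initial value problem. By induction $N=n$ and $\varrho=0$, which
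gives the first identity. In the same way,
\[
\frac d{dt}\tau\big(j_0(c)\,\mathbf b(1+Q_0\mathbf b)^{-1}\big)
=\tau\big(j_0(c)\,(1+\mathbf bQ_0)^{-1}j_t(\varrho)(1+Q_0\mathbf b)^{-1}\big)=0.
\]
Comparing $t=0$ with $t=1$ gives the second identity.
\end{proof}

\section{Small Apertures and the Quarter-Circle Law}\label{sec:small}

\subsection{The Frequency Memory Kernel}

For $s<t$, let $g^\Omega_{s,t}(r,r')$ be the kernel of the operator
\[
c\longmapsto\EE_{s,r}\Big[c(Z_t)\exp\Big(\frac{i\Omega}2\int_s^t|P_u|^2du\Big)\Big].
\]
It is the Gaussian density $g^0_{s,t}$ times the expectation of a phase over a
Gaussian bridge. So it is continuous, it is dominated by $g^0_{s,t}$, and it
satisfies the Chapman--Kolmogorov equation. We write
\[
g^\Omega_{0,1}(0,0)=g_*\,\fc(\Omega),\qquad g_*=g^0_{0,1}(0,0)=(\sqrt3/\pi)^d.
\]
Thus $\fc$ is the characteristic function of the delay
$\frac12\int_0^1|P_u|^2du$, where $P$ is a Brownian bridge conditioned on
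$\int_0^1P_u\,du=0$. Explicitly, with the continuous branch that equals $1$ at
$\Omega=0$,
\[
\fc(\Omega)=\Big(\frac{\vartheta^4}
{12\,(2-2\cosh\vartheta+\vartheta\sinh\vartheta)}\Big)^{d/2},
\qquad\vartheta^2=-i\Omega.
\]
Indeed, for a scalar bridge and real $\vartheta$, the weight
$\exp(-\frac12\vartheta^2\int P_u^2du)$ has mean
$(\vartheta/\sinh\vartheta)^{1/2}$. It changes the variance of the Gaussian
variable $\int P_u\,du$ from $1/12$ to
$\vartheta^{-3}(\vartheta-2\tanh(\vartheta/2))$. Conditioning and analytic
continuation give the formula.

Let $\mathcal C$ be the operator on $L^2(\mu)$ with kernel
$\fc(\Omega-\Omega')$. It is an average of rank-one projections, so its
eigenvalues $c_j$ are nonnegative and sum to one.

\subsection{The Eigenvalue Distribution}

Let $a_i=\mathbf 1_{\Lambda_i}$, where the measurable sets
$\Lambda_0,\Lambda_1\subset\RR^{2d}$ lie in balls that shrink to the origin.
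Set $\delta=|\Lambda_0|>0$ and assume that
$|\Lambda_1|/\delta\to\beta\in(0,\infty)$. The transmitter has
$\delta(2\pi h)^{-d}$ modes. We complete $\fm/\delta$ to a probability measure
by an atom at zero. Let $NC(n)$ be the set of noncrossing partitions of
$\{1,\dots,n\}$.

\begin{theorem}\label{thm:MP}
The law of $\lambda/(g_*\delta)$ under $\fm/\delta$ converges, weakly and in
moments, to the compactly supported law with moments
\begin{equation}\label{eq:MPmom}
\sum_{\pi\in NC(n)}\ \prod_{V\in\pi}\beta\tr\mathcal C^{|V|},\qquad n\ge1.
\end{equation}
\end{theorem}

The free cumulants of this law are $\beta\sum_jc_j^m$, which is equivalent to
\eqref{eq:introMP} \cite[Lecture 12]{NS}. For $\mu=\delta_0$ it is the
Marchenko--Pastur law, with an atom $(1-\beta)_+$ at zero and density
\[
\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi\lambda},\qquad
\lambda_\pm=(1\pm\sqrt\beta)^2.
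\]

\begin{proof}
We identify $L^\infty$ with $j_{1/2}(L^\infty)$ and write $E=E_{1/2}$. Set
\[
x_\Omega=S_\Omega(\tfrac12,0)Q_0,\quad y_\Omega=S_\Omega(1,\tfrac12)^*Q_1,\quad
g_-^\Omega=g^\Omega_{0,1/2}(0,\cdot),\quad g_+^\Omega=g^\Omega_{1/2,1}(\cdot,0).
\]
Then $\tau(\cH^n)$ is the $\mu^{\otimes n}$-integral of
$\tau(u_1v_1\cdots u_nv_n)$, where
\[
u_k=x_{\Omega_{k-1}}x_{\Omega_k}^*\in\cM_{[0,1/2]},\qquad
v_k=y_{\Omega_k}y_{\Omega_k}^*\in\cM_{[1/2,1]},\qquad\Omega_0=\Omega_n.
\]

\emph{Step 1: compression to a small aperture.} We claim that, uniformly over
$\|c\|_\infty\le1$,
\begin{equation}\label{eq:compress}
\Big\|x_\Omega^*\,c\,x_{\Omega'}-\Big(\int g_-^{\Omega'-\Omega}c\Big)Q_0\Big\|_2
+\Big\|y_{\Omega'}^*\,c\,y_\Omega-\Big(\int g_+^{\Omega'-\Omega}c\Big)Q_1\Big\|_2
=o(\sqrt\delta).
\end{equation}
Fix a small $\theta>0$ and let
$w=S_\Omega(\frac12,\theta)^*\,c\,S_{\Omega'}(\frac12,\theta)\in\cM_{[\theta,1]}$.
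By \eqref{eq:FK}, $\|(S_\Omega(\theta,0)-1)Q_0\|_2=O(\theta\sqrt\delta)$. With
this error we may replace $x_\Omega^*cx_{\Omega'}$ by $Q_0wQ_0$.

Let $^\circ$ denote centering at time $\theta$. We have
$\|Q_0-Q_0^\circ\|_2=\|\Gamma_{0,\theta}\mathbf 1_{\Lambda_0}\|_{L^2}
=O_\theta(\delta)$. By Proposition \ref{prop:free},
\[
\|Q_0w^\circ Q_0\|_2^2=\tau(Q_0^\circ w^{\circ*}Q_0^\circ w^\circ)
+O_\theta(\delta^{3/2})=O_\theta(\delta^{3/2}).
\]
By \eqref{eq:FK}, $E_\theta w(r)=\int g^{\Omega'-\Omega}_{\theta,1/2}(r,\cdot)\,c$.
This differs from $\bar c=\int g_-^{\Omega'-\Omega}c$ by at most
\[
\eps(\theta,r)=\big\|g^{\Omega'-\Omega}_{\theta,1/2}(r,\cdot)
-g_-^{\Omega'-\Omega}\big\|_{L^1}\le2,
\]
and $\eps(\theta,r)\to0$ as $(\theta,r)\to(0,0)$. By \eqref{eq:two},
\[
\|(j_\theta E_\theta w-\bar c)Q_0\|_2^2\le
\int_{\Lambda_0}\Gamma_{0,\theta}\big[\eps(\theta,\cdot)^2\big]\,dr.
\]
Let the apertures shrink, and then let $\theta\to0$. This bounds the first term
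of \eqref{eq:compress}. The second is treated in the same way at time
$1-\theta$. Here we use that $\Phi$ preserves volume and fixes the origin, and
that $g^0_{s,t}$ is a symmetric convolution kernel.

\emph{Step 2: moments of one slab.} Let $\|c_l\|_\infty\le1$. By \eqref{eq:FK},
$E(x_{\Omega'}x_\Omega^*)=\int_{\Lambda_0}g_{0,1/2}^{\Omega'-\Omega}(r,\cdot)\,dr$.
The Cauchy--Schwarz inequality for $E$ then gives
\[
|E(u_{k_1}c_1u_{k_2}\cdots c_{m-1}u_{k_m})|\le\Gamma_{0,1/2}\mathbf 1_{\Lambda_0}.
\]
This is $O(\delta)$ in $L^1\cap L^\infty$, uniformly in the frequencies. The
same holds for the $v_k$. Moreover
$\|E(x_{\Omega'}Yx_\Omega^*)\|_{L^1}\le\sqrt\delta\,\|Y\|_2$, and similarly for
the $y_\Omega$. So \eqref{eq:compress} gives, with errors $o(\delta)$ in $L^1$
that are uniform in the $c_l$,
\begin{equation}\label{eq:blocks}
\begin{aligned}
E(u_{k_1}c_1\cdots c_{m-1}u_{k_m})&\simeq\delta\,
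g_-^{\Omega_{k_1-1}-\Omega_{k_m}}\prod_{l<m}\int
g_-^{\Omega_{k_{l+1}-1}-\Omega_{k_l}}c_l,\\
E(v_{k_1}c_1\cdots c_{m-1}v_{k_m})&\simeq\beta\delta\,
g_+^{\Omega_{k_m}-\Omega_{k_1}}\prod_{l<m}\int
g_+^{\Omega_{k_l}-\Omega_{k_{l+1}}}c_l.
\end{aligned}
\end{equation}

\emph{Step 3: combining the slabs.} We use three facts about operator-valued
free cumulants \cite[Ch.~3]{Sp}. First, $E$ of a product is the sum, over the
noncrossing partitions of the factors, of the nested products of cumulants.
Second, a cumulant equals the corresponding moment plus an integer combination
of nested products of at least two moments. Third, mixed cumulants of free
algebras vanish.

By the second fact, the cumulants of the $u_k$ and those of the $v_k$ obey the
bounds of Step 2 and the asymptotics \eqref{eq:blocks}. By the other two facts
and Proposition \ref{prop:free}, $\tau(u_1v_1\cdots u_nv_n)$ is a sum over the
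noncrossing partitions whose blocks contain only $u$'s or only $v$'s. Each
block costs a factor $O(\delta)$.

If $\pi$ is the partition of the $v$'s, then the partition of the $u$'s refines
the Kreweras complement of $\pi$, which has $n+1-|\pi|$ blocks
\cite[Lecture 9]{NS}. So the sum is $O(\delta^{n+1})$, and only the complement
itself contributes at this order. For it, the gap between two consecutive
elements of any block is spanned by a single block of the other type, and there
are exactly two outermost blocks.

Let $V=\{k_1<\dots<k_m\}\in\pi$ and set $k_{m+1}=k_1$. The block $V$ is
adjacent to $m$ blocks of $u$'s. By \eqref{eq:blocks}, these adjacencies
contribute the factors
\[
\int g_-^{\Omega_{k_l}-\Omega_{k_{l+1}}}\,g_+^{\Omega_{k_l}-\Omega_{k_{l+1}}}\,dr
=g_*\,\fc(\Omega_{k_l}-\Omega_{k_{l+1}}),\qquad l=1,\dots,m.
\]
After integration over its frequencies, $V$ contributes
$\beta g_*^m\tr\mathcal C^m$. By dominated convergence,
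$\delta^{-1}\tau(\cH^n)/(g_*\delta)^n$ tends to \eqref{eq:MPmom}. These moments
are at most $(4\max(1,\beta))^n$, so weak convergence follows.
\end{proof}

\noindent{\bf Remark.} The squared mean of the limit law divided by its
variance is $\beta/\sum_jc_j^2$. This is the signal-to-noise ratio for the time
reversal of a whole image. It is the number of mirror modes per image mode
times the effective number $1/\sum_jc_j^2$ of independent frequencies. The same
product structure was found for a point source in \cite{GS23}.

\section{Large Apertures and Open Channels}\label{sec:large}

In this section $\mu=\delta_0$. For a unit vector $\xi=(\xi_X,\xi_P)$ set
$\varsigma(\xi)^2=\int_0^1|\xi_P-t\xi_X|^2dt$.

\subsection{A Straight Edge}

\begin{proposition}\label{prop:edge}
Let $s=\xi\cdot r$, $Q_0=j_0(\mathbf 1_{s<0})$ and $Q_1=j_1(\mathbf 1_{s>0})$.
Then $E_1[(Q_1Q_0Q_1)^m]$ depends only on $s$, and
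\[
\int_\RR E_1\big[(Q_1Q_0Q_1)^m\big](s)\,ds=\frac{\varsigma(\xi)}{\sqrt{2\pi m}},
\qquad m\ge1.
\]
\end{proposition}

\begin{proof}
The first assertion follows from translation invariance. All the identities
below are between formal power series in $\gamma$.

\emph{Step 1: a smooth edge.} Take first a smooth function $\rho_0(s)\in[0,1]$
that equals $\mathbf 1_{s<0}$ for $|s|>\eps$, where $\eps<1$, and take
$\rho_1\circ\Phi=1-\rho_0$. With
$\theta(t)=\frac12\int_0^t|\xi_P-u\xi_X|^2du$, the system \eqref{eq:system2}
becomes
\[
\partial_tn=\dot\theta\,\big(n_{ss}+2(n^2b_s)_s\big),\qquad
\partial_tb=\dot\theta\,\big(-b_{ss}+2nb_s^2\big).
\]
The coefficients $n_0$ and $b_1$ are smoothed steps. By induction all the other
coefficients are Schwartz functions of $s$, uniformly in $t$. Define
\[
\Pi=\begin{pmatrix}1\\b\end{pmatrix}\begin{pmatrix}1-nb&n\end{pmatrix},\qquad
\Pi_-=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad
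\Pi_+=\begin{pmatrix}1&0\\\gamma&0\end{pmatrix}.
\]
Then $\Pi^2=\Pi$, and $\Pi\to\Pi_\pm$ rapidly as $s\to\pm\infty$. The matrix
$J=[\Pi,\Pi_s]$ is traceless, with entries
\[
J_{12}=n_s+2n^2b_s,\qquad J_{22}=bJ_{12}-nb_s,\qquad
J_{21}=-b^2J_{12}-(1-2nb)b_s.
\]
Substituting the two equations shows that $\partial_t\Pi=\dot\theta J_s$. The
identity $\Pi^2=\Pi$ gives $[\Pi,J]=\Pi_s$. Together these are the
compatibility conditions for
\[
\partial_s\Psi=ik\Pi\Psi,\qquad
\partial_t\Psi=\dot\theta\,(ikJ-k^2\Pi)\Psi,\qquad k\in\RR.
\]
Let $\Psi_t(s,s')$ be the propagator of the first equation, and set
\[
\mathcal S_+=\lim_{s\to+\infty}e^{-iks\Pi_+}\Psi_t(s,0),\qquad
\mathcal S_-=\lim_{s\to-\infty}\Psi_t(0,s)e^{iks\Pi_-},\qquad
\mathcal S=\mathcal S_+\mathcal S_-.
\]
Compatibility gives
$\partial_t\mathcal S=-k^2\dot\theta\,(\Pi_+\mathcal S-\mathcal S\Pi_-)$. The
vectors $\mathsf e=(1,0)$ and $\mathsf u=(-1,1)^T$ satisfy
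$\mathsf e\Pi_+=\mathsf e$ and $\Pi_-\mathsf u=0$. With
$\theta_1=\theta(1)=\varsigma(\xi)^2/2$, we obtain
\begin{equation}\label{eq:scatt}
\mathsf e\,\mathcal S(1)\,\mathsf u
=e^{-\theta_1k^2}\,\mathsf e\,\mathcal S(0)\,\mathsf u.
\end{equation}

\emph{Step 2: the sharp edge.} The matrix $\Pi(1)$ is a polynomial in $n(1)$
and $\rho_0$. The boundary condition for $n(0)$ gives
$\Pi(0)=(1-\rho_0\tilde n,\ \tilde n)^T(1,\ \rho_0)$. By \eqref{eq:ends}, the
coefficients of $n(1)$ and $\tilde n$ are, up to sign,
$E_1[(Q_0Q_1)^mQ_0]$ and $E_0[(Q_1Q_0)^mQ_1]$. These are bounded, and they
converge in $L^2_{\rm loc}$ as $\eps\to0$.

Their tails are controlled uniformly in $\eps$. For $m=0$ they are explicit
Gaussian convolutions. For $m\ge1$ we have
\[
0\le(Q_0Q_1)^mQ_0\le Q_0Q_1Q_0\le Q_0,
\]
which gives a Gaussian bound for $s>1$. With $\chi=j_1(\mathbf 1_{s<-1})$ we
have $\chi Q_1=0$, and so
\[
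\chi Q_0Q_1Q_0\chi=\chi(1-Q_0)Q_1(1-Q_0)\chi\le\chi(1-Q_0)\chi.
\]
This gives a Gaussian bound for $s<-1$. The coefficients of $\tilde n$ are
treated symmetrically. Hence $\Pi(t)-\Pi_\pm$ converges in $L^1(\RR_\pm)$ for
$t=0$ and $t=1$. The Volterra series for $\mathcal S_\pm$ are continuous in
that norm, so \eqref{eq:scatt} holds for the sharp edge.

\emph{Step 3: evaluation.} At $t=0$ we have $\mathsf e\Pi=\mathsf e$ for $s>0$
and $\Pi\mathsf u=0$ for $s<0$. Hence
$\mathsf e\,\mathcal S(0)\mathsf u=\mathsf e\,\mathsf u=-1$. At $t=1$ the range
of $\Pi$ is constant on each half-line, and integration gives
\[
\mathsf e\,\mathcal S_+=(1-\gamma F_+,\ F_+),\qquad
\mathcal S_-\mathsf u=(F_--1,\ 1)^T,\qquad
F_\pm(k)=ik\int_{\RR_\pm}e^{-iks}\big(n(1,s)-\mathbf 1_{s<0}\big)ds.
\]
Thus \eqref{eq:scatt} reads
$F_++F_-=1-e^{-\theta_1k^2}-\gamma F_++\gamma F_+F_-$, or equivalently
\begin{equation}\label{eq:WH}
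(1-\gamma F_+)(1+\gamma-\gamma F_-)=1+\gamma e^{-\theta_1k^2}.
\end{equation}
At each order $F_++F_-$ is determined by the lower orders. So \eqref{eq:WH} has
at most one solution whose coefficients are of the form
$ik\int_{\RR_\pm}e^{-iks}f(s)ds$ with $f\in L^1$.

To exhibit it, let $G_m$ be the distribution function of the centered normal
law with variance $2m\theta_1$, and set
\[
\ell_\pm(k)=\sum_{m\ge1}\frac{(-1)^{m-1}\gamma^m}{m}\,
ik\int_{\RR_\pm}e^{-iks}\big(G_m(s)-\mathbf 1_{s>0}\big)ds.
\]
Then $\ell_++\ell_-=\log(1+\gamma e^{-\theta_1k^2})-\log(1+\gamma)$. For each
sign, the functions of the above form with $f$ of bounded variation form an
algebra. Hence the solution is given by $1-\gamma F_+=e^{\ell_+}$ and
$1+\gamma-\gamma F_-=(1+\gamma)e^{\ell_-}$. Divide
$\gamma F_+=1-e^{\ell_+}$ by $ik$ and let $k\to0$. Since
$\int_0^\infty(1-G_m)\,ds=\sqrt{m\theta_1/\pi}$, we find
\[
\gamma\int_0^\infty n(1,s)\,ds
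=\sum_{m\ge1}(-1)^{m-1}\gamma^m\sqrt{\frac{\theta_1}{\pi m}}.
\]
The result follows from \eqref{eq:ends}, because
$E_1[(Q_1Q_0Q_1)^m]=\mathbf 1_{s>0}\,E_1[(Q_0Q_1)^{m-1}Q_0]$.
\end{proof}

\subsection{The Bimodal Law}

Let $\Lambda\subset\RR^{2d}$ be a bounded domain with $C^2$ boundary and outer
unit normal $\xi$. Take $a_0=\mathbf 1_{R\Lambda}$ and
$a_1=1-\mathbf 1_{\Phi(R\Lambda)}$. The receiver then collects everything that
falls outside the geometrical image of the transmitter. Let $\fm_R$ be the
corresponding measure in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:edge}
For $f$ as in Theorem \ref{thm:main},
\[
\lim_{R\to\infty}R^{1-2d}\int f\,d\fm_R
=\frac1{\sqrt2\,\pi}\Big(\int_{\partial\Lambda}\varsigma(\xi)\,dS\Big)
\int_0^1\frac{f(\lambda)\,d\lambda}{\lambda\sqrt{\log(1/\lambda)}}.
\]
\end{theorem}

\begin{proof}
It suffices to take $f(\lambda)=\lambda^m$, $m\ge1$. Here
$Q_0=j_0(\mathbf 1_{R\Lambda})$ and $Q_1=j_1(1-\mathbf 1_{R\Lambda})$. Fix a
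continuous compactly supported probability density $\phi$, and set
$F_R=\phi*E_1[(Q_1Q_0Q_1)^m]$. Then $\int\lambda^md\fm_R=\int F_R\,dr$. Since
\[
0\le E_1[(Q_1Q_0Q_1)^m]\le(1-\mathbf 1_{R\Lambda})\,
\Gamma_{0,1}\mathbf 1_{R\Lambda},
\]
the function $F_R$ has a Gaussian bound in the distance to
$R\,\partial\Lambda$, uniformly in $R$.

Fix $r_0\in\partial\Lambda$ and translate all the letters by $-Rr_0$. They
converge almost everywhere to the indicators of the two half-spaces with normal
$\xi=\xi(r_0)$. So $F_R(Rr_0+s\xi)$ converges to the value at $s\xi$ of the
convolution of $\phi$ with the function in Proposition \ref{prop:edge}.
Dominated convergence in tubular coordinates gives
\[
R^{1-2d}\int F_R\,dr\longrightarrow
\frac1{\sqrt{2\pi m}}\int_{\partial\Lambda}\varsigma(\xi)\,dS.
\]
Finally, $\int_0^1\lambda^{m-1}(\log(1/\lambda))^{-1/2}d\lambda=\sqrt{\pi/m}$.
\end{proof}

Dividing by the first moment gives \eqref{eq:introedge}. The number of
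eigenvalues above $\lambda$ is asymptotically
$\frac2{\sqrt\pi}\sqrt{\log(1/\lambda)}\,\tr H$. In particular, for every
$\lambda<1$ there is a space of wavefronts, of dimension proportional to
$\tr H$, which send more than the fraction $\lambda$ of their power outside the
geometrical beam. By contrast, the mean transport equation sends outside at
most about half of the power of any bundle of rays. By conservation of energy,
the numbers $1-\lambda$ are the transmission eigenvalues for the receiver
$\Phi(R\Lambda)$ that is matched to the transmitter.

\section{Conclusion}

For the It\^o-Schr\"odinger equation in a fixed medium, the whole eigenvalue
distribution of the broadband time-reversal operator is statistically stable at
long range. It depends on the medium only through the coefficient $D$. It
reduces to the Marchenko--Pastur law and its broadband generalization for small
apertures, and to a bimodal law at the edge of a large aperture. The proof
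rests on one fourth-order estimate that is uniform in the initial operator.
Two questions remain open: whether the largest eigenvalue converges to the edge
of the limit law, and what replaces these results when $D$ is infinite, as it
is for the Kolmogorov spectrum without an inner scale.

\end{document}
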